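\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}

\title{Exact criteria for formality in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

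A DG algebra is {\em formal} if it is quasiisomorphic to its cohomology.
One way to prove formality is to put the algebra into a family, and the
basic result here is due to Kaledin \cite[Theorem 4.3]{K}. Let $\A$ be a
flat sheaf of DG algebras on a Noetherian integral scheme $X$ of
characteristic $0$. Assume that its cohomology $\B$ and all the graded
components $HH^i(\B)_{-l}$ of the Hochschild cohomology of $\B$ are vector
bundles. Then every fiber of $\A$ is formal if either (i) the generic
fiber is formal, or (ii) the sheaves $HH^2(\B)_{-l}$, $l\ge1$, have no
global sections. Part (ii) has been applied to twistor families
\cite{KL,Z}.

Lunts \cite{L} supplied detailed foundations for $\B$ of finite total
rank, which is also our setting, and showed that in (i) it is enough for
$HH^2$ to be torsion-free. Emprin \cite{E1,E2} extended this to algebras
over operads and properads. Outside of characteristic $0$, her Kaledin
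classes control formality up to an order $n$ such that $n!$ is invertible.
Some hypothesis is certainly needed, since formality is not stable under
specialization in general (see \cite{MR} for a DG Lie example).

In this paper we determine which hypotheses are needed, in every
characteristic, and what remains true without any.

Our main result, Theorem~\ref{main}, concerns a cohomology algebra $B$
over an arbitrary domain $R$. It says that generic formality implies
formality, over $R$ and over all domains flat over $R$, {\em if and only
if} the modules $HH^2(B)_{-l}$, $l\ge1$, are torsion-free and the groups
of truncated $A_\infty$-isotopies preserving the generic fiber of $B$ are
smooth. Smoothness is automatic when the fraction field has characteristic
$0$. Thus the theorem contains the result of Kaledin and Lunts, proves its
converse, and extends both to positive and mixed characteristic with no
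bound on the order. Part (ii) extends under the same condition; in
characteristic $0$ it needs no assumption on $X$ and no flatness of
Hochschild cohomology (Theorem~\ref{global}). Merely deleting the words
``characteristic $0$'' from Kaledin's theorem is not possible: both (i)
and (ii) become false, for every prime (Theorem~\ref{charp}).

With no assumption on Hochschild cohomology, we describe completely the
subsets of an affine scheme which occur as the locus of formal fibers
(Theorem~\ref{loci}). For a scheme of finite type over $\Z$ or $\Q$, these
are exactly the intersections of constructible sets. For instance, a DG
algebra over $\Z$ with free cohomology of finite rank can be formal over
$\Q$ and non-formal at precisely the primes of an arbitrary given set.

Finally, for a single specialization we give a numerical condition, valid
in all characteristics (Theorem~\ref{fibers}). Over discrete valuation
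rings it is necessary and sufficient at each finite order, and also for
formality itself when the negative part of $HH^2$ of the special fiber is
finite-dimensional. Without this finiteness it is only sufficient
(Example~\ref{ex}), and in that case we do not have an exact criterion for
an individual fiber.

The method is to study the orbit of the formal structure in the scheme of
truncated $A_\infty$-structures. For a fixed cohomology algebra this point
of view goes back to \cite{HS,SS}; see also \cite{P}. The role of
non-integrable derivations in characteristic $p$ was discovered by
Gerstenhaber \cite{G}, and a related failure of descent for formality
appears in \cite{E2}.

\section{Minimal models.}

Let $R$ be a commutative ring, and let $B$ be a graded associative
$R$-algebra which is finitely generated and projective as an $R$-module.
As in \cite{L}, algebras and their morphisms need not be unital. Over a
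field, this does not change the quasiisomorphism classes of unital DG
algebras \cite[Chapter 3]{LH}.

Let $T=\bigoplus_{i\ge1}B[1]^{\otimes i}$ be the tensor coalgebra. The
{\em internal degree} of a tensor is the sum of the degrees in $B$ of its
factors. An operator on $T$ has {\em weight} $l$ if it lowers the internal
degree by $l$. Let $C^i_l$ be the module of maps $B^{\otimes(i+l)}\to B$
of degree $-l$, or equivalently, of coderivations of $T$ of degree $i-1$
and weight $l$. The multiplication is an element $\mu\in C^2_0$, and
$d=[\mu,-]$ is the Hochschild differential. For $l\ge1$ we write
$$
H_l=HH^2(B)_{-l}=H^2(C^\bullet_l,d).
$$
The modules $C^i_l$ are finitely generated projective and commute with any
base change, so $H_l$ commutes with flat base change.

\begin{defn}
A {\em structure} on $B$ is a coderivation $b=\mu+b_1+b_2+\dots$, with
$b_l\in C^2_l$, such that $b^2=0$; that is,
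\begin{equation}\label{mc}
db_l=-\sum_{0<i<l}b_ib_{l-i}.
\end{equation}
An {\em isotopy} is a coalgebra automorphism $u$ of $T$ of degree $0$
whose linear component is the identity. It acts on structures by
$u\cdot b=ubu^{-1}$. A structure is {\em trivial} if it is isotopic to
$\mu$. Discarding all terms of weight $>n$, we obtain the notions of an
{\em $n$-structure} and of an {\em $n$-trivial} structure.
\end{defn}

An isotopy is determined by its components $u_l\in C^1_l$, $l\ge1$, and
these are arbitrary. If $u_\theta$ has a single non-zero component
$\theta\in C^1_l$, then
\begin{equation}\label{gauge}
u_\theta\cdot b=b-d\theta+(\text{terms of weight}>l).
\end{equation}
We write $b=\mu+b_l+\dots$ to indicate that $b_1,\dots,b_{l-1}$ vanish.
The {\em leading term} $b_l$ is then a cocycle, and if it is a coboundary,
we can remove it by \eqref{gauge}. If this can be repeated indefinitely,
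then $b$ is trivial, since a product of isotopies $u_\theta$ of strictly
increasing weights converges.

We use the following standard facts, see \cite[Section 2]{L} and
\cite{LH}. A DG algebra $A$ over $R$ with cohomology $B$ determines a
structure $b$ on $B$, its minimal model. It is unique up to isotopy and
compatible with derived base change. The algebra $A$ is formal if and only
if $b$ is trivial. Every structure $b$ comes from a DG algebra, namely the
cobar construction of $(T,b)$.

A {\em family} on a scheme $X$ is a sheaf $\A$ of DG $\calo_X$-algebras,
either quasicoherent or bounded below, whose total cohomology $\B$ is a
vector bundle. For an affine open $U\subset X$, the sections of $\A$ (in
the second case, of its Godement resolution) form a DG algebra
$R\Gamma(U,\A)$ with cohomology $\B(U)$. We thus get a structure on each
affine open, and these are compatible with restriction up to isotopy. The
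modules $H_l$ form a quasicoherent sheaf $\HHH_l$. Fibers $\A_x$ are
understood in the derived sense. The {\em formality locus}
$F(\A)\subset X$ is the set of points $x$ such that $\A_x$ is formal over
the algebraic closure of $k(x)$. In characteristic $0$ the field extension
makes no difference \cite[Proposition 6.2]{L}.

\section{Orbits and obstructions.}

The $n$-structures on $B$ form an affine $R$-scheme $M_n$ of finite
presentation. Isotopies modulo weights $>n$ form a group scheme $U_n$,
which as a scheme is the vector bundle $\bigoplus_{l=1}^nC^1_l$. Let
$S_n\subset U_n$ be the scheme-theoretic stabilizer of $\mu$. The group
$\mathbb{G}_m$ acts by $\lambda^l$ in weight $l$, so that
$G_n=U_n\rtimes\mathbb{G}_m$ acts on $M_n$. For a structure $b$ and a
point $x$ of the base, put
$$
\rho_n(x)=\dim U_n\cdot\mu,\qquad \delta_n(x)=\dim G_n\cdot b,
$$
the orbits being taken in the geometric fiber over $x$. Note that $\rho_n$
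depends only on $B$. Both functions are lower semicontinuous, by
Chevalley's theorem \cite[IV, 13.1.3]{EGA} applied to the stabilizers
along their unit sections.

By \eqref{gauge}, the Lie algebra of a fiber of $S_n$ is the space of
cocycles in the corresponding fiber of $\bigoplus_{l=1}^nC^1_l$. Therefore
\begin{equation}\label{rank}
\rho_n(x)\ge\sum_{l=1}^n\rk\bigl(d:C^1_l\otimes k(x)\to
C^2_l\otimes k(x)\bigr),
\end{equation}
with equality if and only if $S_n\otimes k(x)$ is smooth. By Cartier's
theorem, equality always holds in characteristic $0$.

\begin{lemma}\label{orbit}
For any family $\A$ on a scheme $X$ we have $\delta_n(x)\ge\rho_n(x)$,
with equality if and only if the geometric fiber at $x$ is $n$-trivial.
Moreover,
\begin{equation}\label{locus}
X\setminus F(\A)=\bigcup_n\{x\mid\delta_n(x)>\rho_n(x)\}.
\end{equation}
\end{lemma}

\begin{proof}
We work over an algebraically closed field $k$. Letting $\lambda$ tend to
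$0$ in $\mu+\sum\lambda^lb_l$, we see that the closure of $G_n\cdot b$
contains $G_n\cdot\mu=U_n\cdot\mu$. The boundary of an orbit has smaller
dimension than the orbit, and this gives the first claim.

It remains to show that a structure $b$ which is $n$-trivial for all $n$
is trivial. The set $T_n$ of elements of $U_n(k)$ taking $\mu$ to the
truncation of $b$ is a coset of $S_n(k)$. For fixed $n$, the images of
$T_N$ in $T_n$, $N\ge n$, form a decreasing chain of cosets of closed
subgroups, so they stabilize. The stable images are non-empty and surject
onto each other. Hence $\varprojlim T_n$ is non-empty.
\end{proof}

\begin{defn}\label{tame}
Let $R$ be a domain with fraction field $K$. The algebra $B$ is
{\em tame} if $H_l$ is torsion-free for every $l\ge1$, and
$S_n\otimes K$ is smooth for every $n\ge1$.
\end{defn}

If $B$ is tame and $R'$ is a domain flat over $R$, then $B\otimes R'$ is
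tame. Indeed, smoothness is stable under field extensions, and
$H_l\otimes R'$ embeds into $H_l\otimes K\otimes R'$, which is a free
module over a localization of $R'$.

\begin{lemma}\label{leading}
Assume either that multiplication by $l$ is injective on $H_l$, or that
$R$ is a domain and $B$ is tame. If two structures $b=\mu+b_l+\dots$ and
$b'=\mu+b'_l+\dots$ are isotopic modulo weights $>l$, then
$[b_l]=[b'_l]$ in $H_l$.
\end{lemma}

\begin{proof}
Let $u$ be the isotopy, and put $c=b'_l-b_l$. Then
$u\cdot\mu=\mu+c+\dots$.

The first case is the computation behind Kaledin's class \cite{K,L}. Let
$E$ be the coderivation which multiplies a tensor by minus its internal
degree. Then $[E,-]$ is multiplication by the weight, and
$D=E-uEu^{-1}$ is a coderivation with components of positive weight only.
Since $[E,\mu]=0$, we have $[E,u\cdot\mu]=[D,u\cdot\mu]$. In weight $l$
this reads $lc=-dD_l$, so $[c]=0$.

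In the second case $H_l$ embeds into $H_l\otimes\overline K$, so we may
work over $\overline K$. Let $I\subset C^2_l$ be the set of all $c'$ such
that $\mu+c'\in U_l\cdot\mu$. This is a fiber of the equivariant
surjection $U_l\cdot\mu\to U_{l-1}\cdot\mu$. Since \eqref{rank} is an
equality,
$$
\dim I=\rho_l-\rho_{l-1}=\dim d(C^1_l).
$$
But $I$ is stable under adding coboundaries and under non-zero scalars.
If it contained an element outside $d(C^1_l)$, its dimension would be
larger. Hence $c\in I=d(C^1_l)$.
\end{proof}

\section{Positive characteristic.}

We now show that flatness of Hochschild cohomology is not enough in
characteristic $p$. For a commutative algebra $\Lambda$ and a
non-zero-divisor $h\in\Lambda$, let $A(\Lambda,h)$ be the DG algebra of
$\Lambda$-linear endomorphisms of the complex $h:\Lambda\to\Lambda$. Its
cohomology is
$$
\Gamma[\eps]=\Gamma\oplus\Gamma\eps,\qquad
\Gamma=\Lambda/h,\quad\deg\eps=1,\quad\eps^2=0.
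$$
A map $\Lambda\to\Lambda'$ which keeps $h$ a non-zero-divisor and is
bijective modulo $h$ induces a quasiisomorphism. If $\Lambda$ is
$\Gamma[h]$ or $\Gamma[[h]]$, then $A(\Lambda,h)$ contains $\Gamma[\eps]$
as a quasiisomorphic subalgebra, so it is formal.

\begin{lemma}\label{koszul}
Let $\Lambda$ be an algebra over a field $k$, with $\Gamma\cong k[z]/z^m$.
If $A(\Lambda,h)$ is formal, then for every $n$ there is an isomorphism of
$k$-algebras $\Lambda/h^n\cong k[z,h]/(z^m,h^n)$.
\end{lemma}

\begin{proof}
By assumption, $A(\Lambda,h)$ is quasiisomorphic to $A(\Gamma[h],h)$. So
there is a $k$-linear exact equivalence between the thick subcategories
generated by $\Gamma$ in the derived categories of $\Lambda$ and of
$\Gamma[h]$, which sends $\Gamma$ to $\Gamma$. The image $N$ of
$\Lambda/h^n$ is an iterated extension of $n$ copies of $\Gamma$. Thus it
is a $\Gamma[h]$-module of dimension $mn$, killed by $h^n$, which surjects
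onto $\Gamma$. The space
$$
\Hom_\Gamma(N/hN,\Gamma)\cong\Hom_\Lambda(\Lambda/h^n,\Gamma)
$$
has dimension $m$. The module $\Gamma$ is isomorphic to its $k$-linear
dual, so $\dim N/hN=m$, and $N/hN\cong\Gamma$. Therefore $N$ is cyclic,
and $N\cong\Gamma[h]/h^n$ by dimension. Now compare the endomorphism
algebras of $\Lambda/h^n$ and $N$.
\end{proof}

We also need the Hochschild cohomology of $\Gamma[\eps]$ for
$\Gamma=R[z]/f$, where $f$ is monic and $f'=0$. The usual periodic
resolution computes $HH^\bullet(\Gamma)$ by a complex of copies of
$\Gamma$ with differentials $0$ and $f'$. So $HH^i(\Gamma)\cong\Gamma$ for
all $i\ge0$. Intrinsically, $HH^1(\Gamma)$ is the module of derivations,
and $HH^2(\Gamma)$ is the normal module $\Hom((f)/(f)^2,\Gamma)$.
Likewise, $HH^\bullet(R[\eps])$ is free with basis $\xi^j$, $\eps\xi^j$,
$j\ge0$, where $\xi$ is the cochain dual to $\eps$. By the K\"unneth
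formula,
\begin{equation}\label{kun}
HH^i(\Gamma[\eps])_{-l}=HH^i(\Gamma)\,\xi^l\oplus
HH^{i-1}(\Gamma)\,\eps\xi^{l+1},
\end{equation}
where terms with negative powers of $\xi$ are omitted. All these
$R$-modules are free of finite rank.

\begin{theorem}\label{charp}
Let $k$ be a field of characteristic $p>0$. Each of the following occurs
for some bounded $\calo_X$-flat family $\A$ such that all the sheaves
$HH^i(\B)_{-l}$ are vector bundles.
\begin{enumerate}
\item $X=\mathbb{A}^1_k$, the fiber at every point other than $0$ is
formal, and the geometric fiber at $0$ is not.
\item $X=\mathbb{P}^1_k\times\mathbb{P}^1_k$, $H^0(X,\HHH_l)=0$ for all
$l\ge1$, and no geometric fiber is formal.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $R=k[t]$ and $A(\Lambda,h)$ with
$$
\Lambda=R[z,h]/\bigl(z^p(z-t-h)^p\bigr).
$$
This ring is free over $R[h]$, and \eqref{kun} applies. Over a field
$\kappa$ in which $t\ne0$, the element $t+h$ is a unit of $\kappa[[h]]$.
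So the $h$-adic completion of the fiber of $\Lambda$ is the product of two
copies of $(\kappa[z]/z^p)[[h]]$, and the fiber of $A(\Lambda,h)$ is
formal. Suppose that the geometric fiber at $t=0$ is formal. By
Lemma~\ref{koszul} with $n>2p$, the ring
$\overline k[z,h]/(z^p(z-h)^p,h^n)$ contains an element with non-zero
linear part $\lambda$ and zero $2p$-th power. Then $\lambda^{2p}$ is
proportional to $z^p(z-h)^p$, which is impossible.

\smallskip
(ii) Fix $q\ge2$ prime to $p$, and let $L=\calo(1,-2)$. Then $L^j$ has no
global sections for $j\ne0$. Let $(s_0:s_1)$, $(y_0:y_1)$ be coordinates
on the two factors, and let $X_i=\{y_i\ne0\}$. Put
$$
\beta=\bigl(s_0/(y_0y_1)\bigr)^{q-1}\in H^0(X_0\cap X_1,L^{q-1}).
$$
No positive power of $\beta$ is a difference of sections over $X_0$ and
$X_1$.

Consider the completed symmetric algebra of $L\oplus L^q$. Locally it is
$\calo[[z,h]]$, where $z$ generates $L$ and $h$ is the corresponding
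generator of the second summand. Put $w=h-z^q$. Over $X_0\cap X_1$, the
formulas
$$
z\mapsto z+\beta w,\qquad h\mapsto h
$$
define an automorphism which does not depend on the choice of $z$ and
multiplies $w$ by a unit. Use it to glue the quotients by $(w^p)$ over
$X_0$ and $X_1$ into a flat sheaf of algebras $\Lambda$. Let $\A$ be the
sheaf of endomorphisms of the complex $h:L^q\otimes\Lambda\to\Lambda$.
Then $\B=\Gamma\oplus\Gamma\otimes L^{-q}$, where $\Gamma$ is locally
$\calo[z]/z^{pq}$ and is glued by $z\mapsto z-\beta z^q$. By \eqref{kun},
all the Hochschild cohomology sheaves are vector bundles.

Locally, $\A$ is quasiisomorphic to $A(\calo[z,w]/w^p,\,w+z^q)$. The
element $w$ has non-zero linear part and zero $p$-th power. For $n>p$ and
any field $\kappa$, the ring $\kappa[z,h]/(z^{pq},h^n)$ has no such
element. By Lemma~\ref{koszul}, no geometric fiber is formal.

It remains to compute global sections. By \eqref{kun},
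$$
\HHH_l=\bigl(HH^2(\Gamma)\oplus HH^1(\Gamma)\bigr)\otimes L^{ql}.
$$
The derivations $z^j\partial_z$ give a filtration of the second summand
with quotients $L^{j-1+ql}$, $j\ge0$, so it has no sections. The normal
module $HH^2(\Gamma)$ is the sheaf of polar parts
$z^{-pq}\calo[[z]]/\calo[[z]]$, glued by $z\mapsto z-\beta z^q$. A section
of the first summand is therefore a pair of polar parts
$$
\sum_{j=1}^{pq}a^{(i)}_jz^{-j},\qquad
a_j^{(i)}\in H^0(X_i,L^{ql-j}),\quad i=0,1,
$$
related by this substitution. Suppose it is not zero. The coefficients of
the highest pole glue to a global section. So this pole has order $ql$,
its coefficient is a constant $a\ne0$, and $l\le p$. Put $e=1$ if $l<p$,
and $e=p$ if $l=p$. Then
$$
(z-\beta z^q)^{-ql}=z^{-ql}+\frac{ql}{e}\,\beta^ez^{-j_0}+\dots,\qquad
j_0=ql-e(q-1)\ge1,
$$
and the integer $ql/e$ is prime to $p$. By descending induction, the
coefficients $a_j^{(i)}$ with $j_0<j<ql$ glue and therefore vanish. The
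coefficient of $z^{-j_0}$ now exhibits $a(ql/e)\beta^e$ as a difference of
sections over $X_0$ and $X_1$, a contradiction.
\end{proof}

\section{Formality loci.}

We next drop all assumptions on Hochschild cohomology. It turns out that
\eqref{locus} is then the only restriction on the formality locus. As
usual, $V(I)\subset\Spec R$ is the zero set of $I$, and $D(g)$ is the
complement of $V(g)$.

\begin{theorem}\label{loci}
Let $R$ be any commutative ring. For a subset $Y\subset\Spec R$, the
following are equivalent.
\begin{enumerate}
\item $Y$ is the complement of the formality locus of a family on
$\Spec R$.
\item There is a finitely generated subring $R_0\subset R$ such that $Y$
is a countable union of sets $V(I_\nu)\cap D(g_\nu)$, where $I_\nu$ is an
ideal of $R_0$ and $g_\nu\in R$.
\end{enumerate}
Given (ii), one can choose a unital DG algebra whose cohomology is free,
lies in degrees $0,1,2$, and depends only on $R_0$, and whose fibers
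outside $Y$ are formal over their residue fields.
\end{theorem}

\begin{proof}
Assume (i). The algebra $B$ comes from an algebra $B_0$, finitely
generated projective over a finitely generated subring $R_0$. By
\eqref{locus},
$$
Y=\bigcup_{n,j}\{\rho_n\le j\}\cap\{\delta_n>j\}.
$$
The set $\{\rho_n\le j\}$ is the preimage of a closed subset of
$\Spec R_0$. The set $\{\delta_n>j\}$ is the preimage of an open subset of
the Noetherian affine scheme of $n$-structures on $B_0$, so it is a finite
union of sets $D(g)$. This proves (ii).

Assume (ii). We first encode the ideals $I_\nu$ by words in a finite
alphabet. By Kronecker's theorem, in a Noetherian ring of dimension $e$
every closed set is cut out by $e+1$ equations. So there is $r\ge2$,
depending only on $R_0$, such that
$V(I_\nu)=V(f_{\nu1},\dots,f_{\nu r})$ with $f_{\nu j}\in R_0$. Let
$t_1=1,t_2,\dots,t_m$ generate $R_0$. Let $P$ be the free $R$-module with
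basis $e_0,\dots,e_r$, and let $E_{ij}$ be the matrix units. Take an
alphabet $\Sigma$ with one letter $a$ for each matrix
$\phi_a=1\pm t_sE_{ij}$, $i\ne j$, and two more letters $\#$, $\circ$ with
$\phi_\#=\phi_\circ=1$. For a word $w=a_1\dots a_n$ put
$\phi_w=\phi_{a_n}\cdots\phi_{a_1}$.

The matrices $\phi_w$ form a group. For distinct $i,j,k$, the group
commutator of $1+fE_{ij}$ and $1+f'E_{jk}$ is $1+ff'E_{ik}$. Hence this
group contains $1+fE_{ij}$ for all $f\in R_0$ and $i\ne j$. So there are
words $w_\nu$ with
\begin{equation}\label{word}
1-\phi_{w_\nu}=\sum_{j=1}^rf_{\nu j}E_{0j}.
\end{equation}
Using the two extra letters, we arrange that the $w_\nu$ have distinct
lengths $\ge3$ and that each contains $\#$ exactly once. Then the cyclic
rotations of $w_\nu$ are pairwise distinct.

Let $W$ be the free module on $\Sigma$; we regard words as tensors in $W$.
Let $B[1]$ be $W\oplus(W\otimes P)$ in degree $0$ and $P$ in degree $1$.
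For $a\in\Sigma$ and $v\in P$, set
$$
\mu(a,\,a\otimes v)=-v,\qquad\mu(a\otimes v,\,a)=\phi_av,\qquad
c(w_\nu)=g_\nu e_0,
$$
and let $\mu$ and $c$ vanish on all other basis tensors. These operations
take values in $P$ and vanish when an argument lies in $P$. So $\mu$ is
associative and $b=\mu+c$ is a structure.

Now extend scalars along a map from $R$ to a field. We claim that $b$
becomes trivial if and only if there is a $P$-valued function $\Phi$ on
words of length $\ge3$ such that, for all these words,
\begin{equation}\label{cyc}
c(a_1\dots a_n)=\Phi(a_1\dots a_n)-\phi_{a_n}\Phi(a_na_1\dots a_{n-1}).
\end{equation}
Given $\Phi$, let $u$ be the isotopy whose higher components are
\begin{equation}\label{comp}
w\mapsto\sum_{a\in\Sigma}a\otimes\Phi(aw)
\end{equation}
on words $w$ of length $\ge2$, and zero on other basis tensors. Project
the equation $bu=u\mu$ to $B[1]$. On words of length $\ge3$ it is
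\eqref{cyc}, and on all other basis tensors it holds automatically. So $b$
is trivial.

Conversely, let $bu=u\mu$, and let $\psi$ be the restriction of $u$ to the
tensor coalgebra $T(W)\subset T$. Since $\mu$ vanishes there, $b\psi=0$.
The composition of $\psi$ with the projection $T\to T(W)$ is a coalgebra
automorphism of $T(W)$ with identical linear component. Precomposing with
its inverse, we may assume that the higher components of $\psi$ have zero
projection to $W$. They have degree $0$, so they take values in
$W\otimes P$ and can be written as \eqref{comp}. The equation $b\psi=0$
then gives \eqref{cyc}. This proves the claim.

The system \eqref{cyc} splits according to rotation classes of words. On a
class containing no $w_\nu$ we take $\Phi=0$. On the class of $w_\nu$,
successive substitution reduces it to the single equation
$$
g_\nu e_0=(1-\phi_{w_\nu})\Phi(w_\nu).
$$
By \eqref{word}, this has no solution exactly when all the $f_{\nu j}$
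vanish in our field and $g_\nu$ does not. So the non-formal fibers are
exactly those over $Y$.

Finally, adjoin a unit. Formal fibers stay formal. The unit lies in degree
$-1$ of $B[1]$, so the argument with $\psi$ is unchanged, and non-formal
fibers stay non-formal.
\end{proof}

\begin{corollary}
If $R$ is finitely generated over $\Z$ or $\Q$, the formality loci in
$\Spec R$ are exactly the intersections of constructible sets. A set of
closed points of $\mathbb{A}^1_{\mathbb C}$ is the complement of a
formality locus if and only if their coordinates generate a field of
finite transcendence degree over $\Q$.
\end{corollary}

\begin{proof}
In the first case there are countably many constructible sets, and every
ideal of $R$ comes from one fixed $R_0$. In the second case, a non-empty
set $V(I)\cap D(g)$ which misses the generic point consists of roots of a
non-zero polynomial in $R_0$, and the coefficients of all such polynomials
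lie in one finitely generated field. Conversely, any single point
algebraic over $\Q(\tau_1,\dots,\tau_e)$ has the form $V(I)\cap D(g)$ with
$I\subset\Z[\tau_1,\dots,\tau_e,t]$ and $g\in\mathbb{C}[t]$.
\end{proof}

\section{Formality in families.}

We can now turn to the positive results. We begin with a single
specialization.

\begin{theorem}\label{fibers}
\begin{enumerate}
\item Let $\A$ be a family on any scheme, and let $x$ be a specialization
of $y\in F(\A)$. If $\rho_n(x)=\rho_n(y)$ for infinitely many $n$, then
$x\in F(\A)$. If all the $\rho_n$ are locally constant, then $F(\A)$ is
closed.
\item Let $B$ be defined over a discrete valuation ring $V$ with closed
point $x$ and generic point $y$, and fix $n$. Then $\rho_n(x)=\rho_n(y)$
if and only if, for every discrete valuation ring $V'$ dominating $V$,
every generically trivial $n$-structure on $B\otimes V'$ has trivial
geometric special fiber.
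\item Assume in addition that $HH^2(B\otimes k(x))_{-l}=0$ for $l>n$.
Then $\rho_n(x)=\rho_n(y)$ if and only if, for every such $V'$, every
generically formal DG algebra with cohomology $B\otimes V'$ has formal
geometric special fiber.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\rho_n(x)=\rho_n(y)$ and the geometric fiber at $y$ is $n$-trivial,
then
$$
\rho_n(x)\le\delta_n(x)\le\delta_n(y)=\rho_n(y)=\rho_n(x).
$$
By Lemma~\ref{orbit}, the geometric fiber at $x$ is $n$-trivial. This
proves the first claim of (i) and the ``only if'' part of (ii). It also
proves the ``only if'' part of (iii), where leading terms of weight $>n$
can always be removed. If the $\rho_n$ are locally constant, the sets in
the union \eqref{locus} are open, which completes (i).

Suppose that $\rho_n(x)<\rho_n(y)$. Let $Z\subset M_n$ be the reduced
closure of the image of the map $U_n\to M_n$, $u\mapsto u\cdot\mu$. This
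is an integral $V$-scheme of finite type, and its generic fiber has
dimension $\rho_n(y)$. Its special fiber contains $\mu$, so by Chevalley's
theorem it has dimension at least $\rho_n(y)$. Hence it contains a point
$z$ outside the closure of the orbit of $\mu$ in that fiber. The function
field $K'$ of $U_n$ is finitely generated over that of $Z$. By
\cite[II, 7.1.7]{EGA}, there is a discrete valuation ring $V'$ with
fraction field $K'$ which dominates $\calo_{Z,z}$. The resulting
$V'$-point of $M_n$ is an $n$-structure $b$ which is trivial over $K'$ and
has non-trivial geometric special fiber. This proves (ii).

For (iii), we extend $b$ to all weights. For $l>n$ the sequence
$C^1_l\to C^2_l\to C^3_l$ is exact at $x$. By semicontinuity of ranks, it
is exact at $y$ and both maps have constant rank, so their cokernels are
free. Suppose that $b$ has been extended to an $(l-1)$-structure over $V'$
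which is trivial over $K'$. Lifting a trivializing isotopy, we see that
\eqref{mc} has a solution $b_l$ over $K'$. Since the cokernel of $d$ is
free, it has a solution over $V'$. The resulting $l$-structure is trivial
over $K'$, because $H_l\otimes K'=0$. In the limit we get a structure over
$V'$ whose geometric special fiber is not trivial. Its generic fiber is
$n$-trivial, and hence trivial.
\end{proof}

The hypothesis of (iii) holds for large $n$ if, for instance, $B$ is
simply connected. The following example shows that it cannot be omitted.

\begin{example}\label{ex}
Let $V=\Q[[t]]$. Let $B$ have a basis consisting of orthogonal idempotents
$e_0,e_1$ with sum $1$ and elements
$$
\eps\in e_0Be_0,\quad\alpha_i\in e_1Be_0,\quad\beta_j\in e_0Be_1,\quad
\gamma_{ij}\in e_1Be_1\qquad(i,j=1,2).
$$
Their degrees in $B[1]$ are $0$ for $\eps$; $10,12$ for the $\alpha_i$;
$10,14$ for the $\beta_j$; and $\deg\alpha_i+\deg\beta_j+1$ for
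$\gamma_{ij}$. The only non-zero products not involving $e_0,e_1$ are
$\mu(\alpha_i,\beta_j)=c_{ij}\gamma_{ij}$, where $c_{11}=c_{22}=t$ and
$c_{12}=c_{21}=1$.

Hochschild cohomology is computed by cochains normalized relative to the
separable subalgebra $Ve_0\oplus Ve_1$. If $b_1,\dots,b_{l-1}$ are
normalized, then so is $db_l$, and hence $b_l$ is normalized up to a
coboundary. Thus every structure is isotopic to a normalized one. By
Lemma~\ref{leading}, a trivial normalized structure is trivialized by a
normalized isotopy.

For degree reasons, a normalized structure only has components
$\alpha_i\eps^l\beta_j\mapsto\gamma_{ij}$. We record them as power series
$c_{ij}(h)$ with constant terms $c_{ij}$. A normalized isotopy only has
higher components $\eps^{l+1}\mapsto\eps$, $\alpha_i\eps^l\mapsto\alpha_i$
and $\eps^l\beta_j\mapsto\beta_j$. So the trivial normalized structures
are those with
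\begin{equation}\label{triv}
c_{ij}(h)=c_{ij}\,a_i(h)\,a'_j(h),\qquad a_i(0)=a'_j(0)=1.
\end{equation}
Linearizing, we find $H_l\cong V\oplus V/t$ for all $l\ge1$. Since
\eqref{rank} is an equality, $\rho_n(x)<\rho_n(y)$ for all $n\ge1$.

Nevertheless, every generically trivial normalized structure over a
discrete valuation ring $V'$ dominating $V$ is trivial. Indeed,
\eqref{triv} over the fraction field gives
$$
c_{11}(h)c_{22}(h)=t^2c_{12}(h)c_{21}(h).
$$
In $V'[[h]]$ the series $c_{12}(h)$, $c_{21}(h)$ are units, and a
uniformizer of $V'$ is prime. So $c_{11}(h)$ and $c_{22}(h)$ are powers of
the uniformizer times units. Their constant terms show that both are $t$
times a unit. Then $(c_{ij}(h)/c_{ij})$ is a matrix of units with constant
terms $1$ and with determinant $0$, and \eqref{triv} holds over $V'$.
\end{example}

For formality over the base, the answer is exact with no condition on the
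size of Hochschild cohomology.

\begin{theorem}\label{main}
Let $R$ be a domain of any characteristic, with fraction field $K$. Let
$B$ be a graded $R$-algebra which is finitely generated and projective as
a module. The following are equivalent.
\begin{enumerate}
\item The algebra $B$ is tame: $HH^2(B)_{-l}$ is torsion-free for every
$l\ge1$, and $S_n\otimes K$ is smooth for every $n\ge1$.
\item For every domain $R'$ flat over $R$, every DG algebra over $R'$ with
cohomology $B\otimes R'$ and formal generic fiber is formal over $R'$ (so
that all its fibers are formal).
\end{enumerate}
In (ii) it is enough to consider finitely generated $R$-algebras $R'$. If
$K$ has characteristic $0$, the smoothness condition in (i) is automatic.
\end{theorem}

\begin{proof}
Assume (i). Tameness passes to $R'$, so we may take $R'=R$. Let
$b=\mu+b_l+\dots$ be generically trivial. By Lemma~\ref{leading} over $K$,
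the class $[b_l]$ vanishes in $H_l\otimes K$, and hence in $H_l$. So we
can remove the leading term, and by iteration $b$ is trivial.

Assume (ii). Take $l\ge1$ and elements $\theta\in C^1_l$, $c\in C^2_l$,
$f\in R$ such that $d\theta=fc$; we allow $f=0$. Consider the ring
$$
R'=R[fs,s^2,s^3]=R\oplus R\,fs\oplus s^2R[s]\ \subset\ R[s].
$$
It is a domain, it is free as an $R$-module, and its fraction field is
$K(s)$. The structure
$$
b=u_{s\theta}\cdot\mu\equiv\mu-fs\,c\pmod{s^2}
$$
is defined over $R[s]$, but the congruence shows that its coefficients lie
in $R'$. It is trivial over $K(s)$. By (ii), $b=v\cdot\mu$ for an isotopy
$v$ defined over $R'$. Its value $v(0)$ at $s=0$ fixes $\mu$, so we may
replace $v$ with $v\,v(0)^{-1}$. Then
$$
v\equiv1+fs\,\eta\pmod{s^2}
$$
for some coderivation $\eta=\sum_{j\ge1}\eta_j$ with $\eta_j\in C^1_j$.

If $f\ne0$, the coefficient of $s$ in the equation $b=v\cdot\mu$ gives
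$c=d\eta_l$. Thus $C^2_l/d(C^1_l)$ is torsion-free, and so is its
submodule $H_l$.

If $f=0$, then $\theta$ is an arbitrary cocycle in $C^1_l$. The isotopy
$v^{-1}u_{s\theta}$ fixes $\mu$ and is congruent to $1+s\theta$ modulo
$s^2$. For $n\ge l$ it defines a map
$\mathbb{A}^1_{\overline K}\to S_n\otimes\overline K$ with tangent vector
$\theta$ at the origin, and this map factors through the reduced subgroup.
The cocycles $\theta$ of weights $\le n$ span the Lie algebra of
$S_n\otimes\overline K$. So this group has the same Lie algebra as its
reduced subgroup, and it is smooth.
\end{proof}

We finish with non-affine bases, where only global sections matter.

\begin{theorem}\label{global}
Let $\A$ be a family on a scheme $X$. Assume either that multiplication by
$l$ is injective on $\HHH_l$ for all $l\ge1$ (for instance, $X$ is any
scheme over $\Q$), or that $X$ is integral and $\B$ is tame on affine
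opens. Then $R\Gamma(U,\A)$ is formal for every affine open $U$, and so
every fiber of $\A$ is formal, in each of the following cases.
\begin{enumerate}
\item $X$ is integral, the generic fiber is formal, and no $\HHH_l$,
$l\ge1$, has a non-zero global section vanishing at the generic point.
\item $H^0(X,\HHH_l)=0$ for all $l\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose by induction that on every affine open $U$ the structure has been
brought to the form $\mu+b_l+\dots$. By Lemma~\ref{leading}, the classes
$[b_l]\in\HHH_l(U)$ are compatible with restriction to smaller affine
opens. So they define a global section of $\HHH_l$. In case (i) it
vanishes at the generic point, again by Lemma~\ref{leading}. Thus it is
zero in both cases, and we can remove the leading term on every $U$. For
each $U$, the product of the resulting isotopies converges and trivializes
the structure.
\end{proof}

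\begin{remark}
Over $\Q$, formality of the fibers in case (ii) remains true if $\B$ has
infinite total rank and each $\B^i$ is a vector bundle. Define $\HHH_l$ by
sheafification. The first case of Lemma~\ref{leading} uses no finiteness,
so the same induction shows that for every $n$, each point has an affine
neighborhood on which the structure is $n$-trivial. Over a field of
characteristic $0$, a structure which is $n$-trivial for all $n$ is
trivial, by the same lemma.
\end{remark}

\begin{thebibliography}{EGA}

\bibitem[E1]{E1} C. Emprin, {\em Kaledin classes and formality criteria},
arXiv:2404.17529.

\bibitem[E2]{E2} C. Emprin, {\em Formality transmission},
arXiv:2610.39767.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, {\em \'El\'ements
de g\'eom\'etrie alg\'ebrique} II, IV$_3$, Publ. Math. IH\'ES {\bf 8}
(1961), {\bf 28} (1966).

\bibitem[G]{G} M. Gerstenhaber, {\em On the deformation of rings and
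algebras III}, Ann. of Math. {\bf 88} (1968), 1--34.

\bibitem[HS]{HS} S. Halperin and J. Stasheff, {\em Obstructions to
homotopy equivalences}, Adv. Math. {\bf 32} (1979), 233--279.

\bibitem[K]{K} D. Kaledin, {\em Some remarks on formality in families},
Mosc. Math. J. {\bf 7} (2007), 643--652; arXiv:math/0509699.

\bibitem[KL]{KL} D. Kaledin and M. Lehn, {\em Local structure of
hyperk\"ahler singularities in O'Grady's examples}, Mosc. Math. J. {\bf 7}
(2007), 653--672.

\bibitem[LH]{LH} K. Lef\`evre-Hasegawa, {\em Sur les
$A_\infty$-cat\'egories}, thesis, Paris 7, 2003; arXiv:math/0310337.

\bibitem[L]{L} V. Lunts, {\em Formality of DG algebras (after Kaledin)},
J. Algebra {\bf 323} (2010), 878--898; arXiv:0712.0996.

\bibitem[MR]{MR} M. Manetti and G. Rossetti, {\em Some examples of DG-Lie
formality transfer}, arXiv:2601.19698.

\bibitem[P]{P} A. Polishchuk, {\em Moduli of curves as moduli of
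$A_\infty$-structures}, arXiv:1312.4636.

\bibitem[SS]{SS} M. Schlessinger and J. Stasheff, {\em Deformation theory
and rational homotopy type}, arXiv:1211.1647.

\bibitem[Z]{Z} Z. Zhang, {\em A note on formality and singularities of
moduli spaces}, arXiv:1011.4689.

\end{thebibliography}

\end{document}
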